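\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Quantum Searching for Many Items amidst Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that an unknown fraction $\epsilon$ of the items in a large database is unmarked, and that we must return $m$ marked items after $q$ queries. We fail if even one of the returned items is unmarked. Grover's $\pi/3$ algorithm delivers one item per query, with an error probability of $\epsilon^3$.

How many items can $q$ queries deliver? This paper finds the exact number that can be returned with a total error of $O(\epsilon^3)$. It is $1,6,15,27$ for $q=1,2,3,4$, and it grows as $1.795\ldots q^2$. For fixed $\epsilon$ and large $m$, the best probability of success is $\Phi\big((2q-m\sqrt{\epsilon/(1-\epsilon)})/\sqrt m\big)+o(1)$, where $\Phi$ is the normal distribution function. The algorithms are not told $\epsilon$, while the matching lower bounds hold even for algorithms that are.
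\end{abstract}

\section{Introduction}

Amplitude amplification has to be stopped at the right moment, and that moment depends on how many items are marked. Grover \cite{grover} showed how to manage without this information when most items are marked. One query, used with phase shifts of $\pi/3$, lowers the probability of returning an unmarked item from $\epsilon$ to $\epsilon^3$, whatever $\epsilon$ may be. For one item and one query the exponent 3 cannot be raised \cite{crr}.

What can be raised is the number of items per query. The obvious way to get $m$ items is to repeat the procedure $m$ times, and this turns out to be very wasteful. For small $\epsilon$, a cubic error for the whole list is available from about $0.75\sqrt m$ queries. For fixed $\epsilon$ the gain is in both cost and error. Take the range $0<\epsilon<0.2$ used for illustration in \cite{grover}. Repetition costs $m$ queries, and for large $m$ it almost surely returns some unmarked item. The algorithm of this paper costs about $m/4$ queries and almost surely returns none. In both regimes we show that the number of queries is the least possible.

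\section{The problem}

A database has $N$ items, of which a fraction $\epsilon$ is unmarked. An algorithm makes at most $q$ queries and returns $m$ items. It succeeds if they are distinct and all marked. The problem of \cite{grover} is the case $m=q=1$, with $\epsilon$ uniform in $(0,\epsilon_0)$.

All probabilities refer to a large database, that is, to the limit $N\to\infty$ with $m$ and $q$ fixed. In this limit it does not matter whether the unmarked items form a random set of size $\epsilon N$ or are chosen independently with probability $\epsilon$ (Section~\ref{largeN}). Our algorithms use the ordinary Boolean oracle, in the form of a controlled sign change. Our lower bounds allow a query to apply either of two arbitrary unitaries, depending on whether the addressed item is marked. This includes the $\pi/3$ phase shift.

The first result concerns small $\epsilon$. For $q\ge2$ and $0\le\phi<\pi/q$, let
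\begin{equation}\label{ab}
a(\phi)=\frac{2\sin q\phi}{\sin\phi},\qquad
b(\phi)=\frac{q\sin2\phi-\sin2q\phi}{\sin^2\phi},
\end{equation}
with $a(0)=2q$ and $b(0)=0$. The function $a$ decreases from $2q$ to $0$, so each $m$ with $1\le m\le4q^2$ determines one $\phi$ with $a(\phi)^2=m$. Then $b(\phi)$ is twice the area of the polygon, inscribed in a circle, that has $q$ sides of length 2 and one of length $\sqrt m$. Let $M(q)$ be the largest $m$ for which $b(\phi)^2\ge\binom m2$, and let $M(1)=1$.

\begin{theorem}\label{small}
Fix $m,q\ge1$. As $\epsilon\to0$, the least probability of failure is
\[
O(\epsilon^3)\ \text{ if } m\le M(q),\qquad
\Theta(\epsilon^2)\ \text{ if } M(q)<m\le4q^2,\qquad
\Theta(\epsilon)\ \text{ if } m>4q^2 .
\]
The algorithms do not depend on $\epsilon$, and the lower bounds hold even if $\epsilon$ is known. We have $M(q)=1,6,15,27$ for $q=1,2,3,4$, and $M(q)/q^2\to1.795\ldots$
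\end{theorem}

Averaging over $(0,\epsilon_0)$ gives the same orders in $\epsilon_0$. The first value, $M(1)=1$, is the cubic law of \cite{grover}.

The second result concerns fixed $\epsilon$ and long lists. Put
\[
z=\frac{2q-m\sqrt{\epsilon/(1-\epsilon)}}{\sqrt m}.
\]

\begin{theorem}\label{large}
The following hold uniformly for all $q$ and for $\epsilon$ in any compact subinterval of $(0,1)$.

(a) An algorithm that is given only $m$ and $q$ succeeds with probability at least $\Phi(z)-O(m^{-1/50})$.

(b) Every algorithm, even one that is given $\epsilon$, succeeds with probability at most $\Phi(z)+O(m^{-1/6}\ln m)$.
\end{theorem}

\begin{corollary}
Fix $\epsilon_0,\delta\in(0,1)$. The least number of queries that keeps the probability of failure below $\delta$ for all $\epsilon\le\epsilon_0$ is
\begin{equation}\label{Q}
\frac m2\sqrt{\frac{\epsilon_0}{1-\epsilon_0}}+\frac{\sqrt m}{2}\,\Phi^{-1}(1-\delta)+o(\sqrt m).
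\end{equation}
If $\epsilon$ is uniform in $(0,\epsilon_0)$ and $q/m\to\rho$, the least average probability of failure tends to $\max(0,1-\epsilon_c/\epsilon_0)$, where $\epsilon_c=4\rho^2/(1+4\rho^2)$.
\end{corollary}

Both algorithms use one framework. Let $U$ be the Walsh--Hadamard transformation and $\ket s$ the all-zero state. Let $\ket t$ and $\ket{t^\perp}$ be the uniform superpositions of the marked and the unmarked items. With $\sin^2\theta=\epsilon$, define
\[
\ket u=U\ket s=\cos\theta\ket t+\sin\theta\ket{t^\perp},\qquad
\ket v=\sin\theta\ket t-\cos\theta\ket{t^\perp}.
\]
Then $\ket t=\cos\theta\ket u+\sin\theta\ket v$, so
\begin{equation}\label{target}
\ket t^{\otimes m}=\sum_{j=0}^m\sqrt{\beta_j}\,\ket{D_j},\qquad
\beta_j=\binom mj\epsilon^j(1-\epsilon)^{m-j}.
\end{equation}
Here $\ket{D_j}$ is the normalized symmetric state with $j$ registers in $\ket v$ and $m-j$ in $\ket u$. Copies of $\ket u$ cost no queries. The task is thus to make the right superposition of the \emph{number} of copies of $\ket v$, and this number is typically only $m\epsilon$.

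\section{Analysis}

\subsection{A ladder of states}\label{ladder}

Take $q+m+2$ registers, each in $\ket u$. Write $\ket j$ for the state with $\ket v$ in the first $j$ registers and $\ket u$ in the others, and call $j$ the \emph{level}. By applying $U^\dagger$, comparing with $\ket s$ and applying $U$, we can test coherently whether a register holds $\ket u$. So we can measure the level, or use it to control operations on ancillas, without a query.

Put $S=\sin2\theta$ and $C=\cos2\theta$. Changing the sign of the unmarked items maps $\ket u$ to $C\ket u+S\ket v$, and $\ket v$ to $S\ket u-C\ket v$. Add a direction ancilla with the values $\up$, $\dn$ and ``idle''. One query then implements
\begin{equation}\label{R}
R:\quad
\begin{aligned}
\ket{j,\up}&\mapsto C\ket{j,\up}+S\ket{j+1,\dn},\\
\ket{j+1,\dn}&\mapsto -S\ket{j,\up}+C\ket{j+1,\dn},
\end{aligned}
\end{equation}
leaving $\ket{0,\dn}$ and the idle states alone.

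To see this, first change the sign of the states $\ket{j+1,\dn}$. Next compute the position $p=j+1$, which is the same for both states in (\ref{R}). The direction is $\up$ exactly when register $p$ holds $\ket u$, so the direction can be erased. Query register $p$, and then reverse the erasure and the computation of $p$.

At the end we \emph{deal} the copies of $\ket v$ to the first $m$ registers, mapping $\ket j$ to $\ket{D_j}$ for $j\le m$. To do so, prepare the uniform superposition of the $j$-element subsets of these registers and swap the copies of $\ket v$ into the subset. Then erase the subset by testing the registers. This needs no query.

Finally the first $m$ registers are measured. Given that all outcomes are marked, they are independent and uniform among the marked items. They are therefore distinct except with probability at most $m^2/((1-\epsilon)N)$, which vanishes in our limit.

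In the basis built from $\ket u$ and $\ket v$, the only operation that depends on $\theta$ is $R$, a direct sum of rotations through $2\theta$. Hence
\begin{equation}\label{robust}
\text{changing $\theta$ to $\theta'$ moves the output of an $n$-query circuit by at most }2n|\theta-\theta'|.
\end{equation}

\subsection{The first two levels}\label{polygon}

Start from $\ket{0,\up}$. Repeat the following $q$ times: apply $R$, and then, if the level is 1, rotate the direction ancilla through a fixed angle $2\phi$ in the plane of $\up$ and $\dn$.

The $n$th derivative of the state with respect to $\theta$ has norm at most $(2q)^n$. The amplitude at level $j$ is $O(\theta^j)$ and has the parity of $j$ as a function of $\theta$. At every stage, the state is therefore
\begin{equation}\label{taylor}
\ket0\big(\ket\up+\theta^2\ket e\big)+\theta\ket1\big(x\ket\up+y\ket\dn\big)+\theta^2\,b\ket{2,\dn}+O\big((q\theta)^3\big),
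\end{equation}
where $\|e\|$ and $|b|$ are $O(q^2)$.

By (\ref{R}), a query changes $y$ to $y+2$ and $b$ to $b+2x$. With $\zeta=y+ix$, one repetition is
\[
\zeta\mapsto e^{2i\phi}(\zeta+2),\qquad b\mapsto b+2\,\mathrm{Im}\,\zeta .
\]
Starting from $\zeta_0=0$, we get after $\tau$ repetitions
\begin{equation}\label{zeta}
\zeta_\tau=r_\tau e^{i(\tau+1)\phi},\qquad r_\tau=\frac{2\sin\tau\phi}{\sin\phi}.
\end{equation}
So $|\zeta_q|=a(\phi)$, and the final value of $b$ is
\[
2\sum_{\tau=0}^{q-1}\mathrm{Im}\,\zeta_\tau
=\frac2{\sin\phi}\sum_{\tau=0}^{q-1}\big(\cos\phi-\cos(2\tau+1)\phi\big)=b(\phi).
\]

\subsection{Climbing the ladder}

The next lemma applies when $\theta$ is known. We shall use it with an estimate of $\theta$ and bound the resulting error by (\ref{robust}).

\begin{lemma}\label{tuned}
Let $0<\theta<\pi/2$ be known, and put $\gamma=\min(2\theta,\pi-2\theta)$ and $\kappa=\lceil\pi/(2\gamma)\rceil$.

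(i) Suppose that several circuits with at most $n$ queries each start from $\ket J$ and give level distributions $\pi_i$. If $\pi$ is a mixture of the $\pi_i$, then $n$ queries suffice to prepare $\sum_j\sqrt{\pi(j)}\ket j$ with all ancillas cleared.

(ii) The level can be raised by exactly one with $\kappa$ queries.
\end{lemma}

\begin{proof}
(i) Run the circuits under the control of an ancilla that holds the square roots of the mixing weights, and pad them with idle queries. The result is $\sum_j\sqrt{\pi(j)}\ket j\ket{g_j}$. The unit vectors $\ket{g_j}$ are known because $\theta$ is known. Rotate each of them to the blank state under the control of $j$.

(ii) Up to sign changes that need no query, $R$ is a rotation through $\gamma$ in the plane of $\ket{j,\up}$ and $\ket{j+1,\dn}$. Mixing one such rotation with doing nothing reaches any angle in $[0,\gamma]$, by (i). Choose the angle $\pi/2-(\kappa-1)\gamma$, and then rotate $\kappa-1$ more times.
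\end{proof}

In particular, any state with nonnegative amplitudes on the levels $J,\dots,J+w$ can be prepared from $\ket J$ with $\kappa w$ queries.

Long distances are covered faster by a quantum walk. Add an integer-valued ancilla, the \emph{pointer}. One step $V$ of the walk has three parts:
\begin{enumerate}
\item Apply $R$.
\item Apply the Pauli matrix $\sigma_x$ to the direction.
\item Move the pointer by $+1$ or $-1$ according to the eigenvalue of $\sigma_x$, without measuring it.
\end{enumerate}
For an integer $w\ge2$, define
\[
\ket{f_J}=\sqrt{\frac2w}\sum_{i=0}^w\sin\frac{\pi i}{w}\,\ket{J+i},\qquad
\ket{\chi}=\cos\Big(\frac\pi4-\theta\Big)\ket\up+\sin\Big(\frac\pi4-\theta\Big)\ket\dn .
\]

\begin{lemma}\label{walk}
If $1\le\tau\le J$, then, listing level, pointer and direction in that order,
\[
V^\tau\ket{f_J}\ket{f_0}\ket\chi=\ket{f_{J+\lfloor S\tau\rfloor}}\ket{f_{\lfloor C\tau\rfloor}}\ket\chi+O(\tau^{1/3}/w).
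\]
\end{lemma}

The calculation is in Section~\ref{fourier}. The packet climbs $S$ levels per query, which will turn out to be the highest possible speed. Meanwhile the pointer records $\cos2\theta$, so the same queries also give a precise estimate of $\theta$.

\section{Existing Algorithms}

\subsection{Classical Algorithm}

Query fresh items until $m$ marked ones have been seen, and fill any remaining places by guessing. For $m\le q+1$ this fails with probability $\Theta(\epsilon^{q-m+2})$. No classical algorithm has a better order, since a guess is unavoidable when the first $q-m+1$ answers are ``unmarked''. A cubic error thus allows only $q-1$ items. For fixed $\epsilon$, a long list costs about $1/(1-\epsilon)$ queries per item.

\subsection{Quantum Searching}

For a single item, the $\pi/3$ algorithm extends to an error of $\epsilon^{2q+1}$ with $q$ queries \cite{fixed,tgp}, and this order is optimal \cite{crr}. Yoder, Low and Chuang \cite{ylc} combined the fixed-point property with the quadratic speedup. When applied to one item at a time, all of these spend at least one query per item.

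Several items can be found together by Grover iterations \cite{bbht,agn}. The order of magnitude of the cost is well understood, through such algorithms and through direct product theorems \cite{ksw}. In particular, the exact searches of Buhrman, Cleve, de Wolf and Zalka \cite{bcwz} can be used to remove a few unmarked items from a list. This gives $\Omega(q^2)$ items with cubic error, as explained in Section~\ref{higher}, but it does not give the optimal number.

The closest lower bounds are due to Hamoudi and Magniez \cite{hm} and to Cojocaru, Garay, Kiayias, Song and Wallden \cite{cgksw}. They adapt Zhandry's recording technique \cite{zhandry} to independently marked items, and we use the same representation. The bound of \cite{cgksw} is aimed at rare marked items. There it requires about $m/(e\sqrt{1-\epsilon})$ queries, and (\ref{Q}) shows that the right constant is 2 rather than $e$.

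The leading coefficient in (\ref{Q}) has appeared in a different cost model. Dubus, Ladeuze and Roland \cite{dlr} showed that the optimal transducer for one marked item has complexity $\frac12\sqrt{\epsilon_0/(1-\epsilon_0)}$. That is the Las Vegas cost of Belovs and Yolcu \cite{by}, which charges for the squared amplitude on which the oracle acts. Theorem~\ref{large} shows that this rate is attained with a hard limit on queries and that joint processing of the items cannot beat it. It also determines the error and the second-order term.

Two ingredients of our algorithms have precedents. Truncating a binomial superposition is the idea behind van Dam's oracle interrogation \cite{vandam}, whose cost has the form of (\ref{Q}) at $\epsilon_0=1/2$. A chain of two-dimensional links like (\ref{R}) is used by Deng et al.\ \cite{deng} to compute Hamming weights.

\section{New algorithms}

\subsection{Small $\epsilon$}\label{algsmall}

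Let $q\ge2$ and $m=M(q)$; for shorter lists, discard some of the items. Run the circuit of Section~\ref{polygon} with $a(\phi)=\sqrt m$. Then apply level-controlled unitaries to the ancillas so that the leading terms of (\ref{taylor}) at levels 0, 1 and 2 become
\[
\ket0\ket A,\qquad \theta\sqrt m\ket1\ket A,\qquad
\theta^2\ket2\Big(\sqrt{\tbinom m2}\ket A+d\ket{B}\Big).
\]
Here $\ket A$ and $\ket B$ are orthonormal and $d^2=b(\phi)^2-\binom m2\ge0$. On the branch with level 2 and ancilla $\ket B$, move the two copies of $\ket v$ out of the first $m$ registers. On all other branches, deal.

Write the first $m$ registers on the left. The state is now
\[
\ket{D_0}\big(\ket A+\theta^2\ket g\big)
+\Big(\theta\sqrt m\ket{D_1}+\theta^2\sqrt{\tbinom m2}\ket{D_2}\Big)\ket A+O\big((q\theta)^3\big),
\]
where $\ket g$ collects the terms in $e$ and $d$, and $\|g\|=O(q^2)$.

We may assume $q\theta\le1/10$, since otherwise the bound to be proved is trivial. As $m\le4q^2$, equation (\ref{target}) gives
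\[
\frac{\ket t^{\otimes m}}{\cos^m\theta}=\ket{D_0}+\theta\sqrt m\ket{D_1}+\theta^2\sqrt{\tbinom m2}\ket{D_2}+O\big((q\theta)^3\big).
\]
The state is therefore within $O((q\theta)^3)$ of the vector $\cos^{-m}\theta\,\ket t^{\otimes m}(\ket A+\theta^2\ket g)$, in which all $m$ items are marked. The probability of failure is $O(q^6\epsilon^3)$.

For $q=m=1$, use \cite{grover}. Alternatively, start the direction in $\frac12\ket\up+\frac{\sqrt3}2\ket{\mathrm{idle}}$, which makes the coefficient at level 1 equal to 1.

For $m=4q^2$, take $\phi=0$, so that $|\zeta_q|=\sqrt m$. Align the ancillas at levels 0 and 1 with $\ket A$, and deal. The same comparison, carried to first order, gives a probability of failure of $O(q^4\epsilon^2)$. For larger $m$, random items fail with probability at most $m\epsilon$. This proves the upper bounds of Theorem~\ref{small}.

\subsection{Fixed $\epsilon$}\label{alglarge}

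We prove Theorem~\ref{large}(a). The plan is to climb to just below level $m\epsilon$ while learning $\theta$, and then to spread out into as much of the binomial state (\ref{target}) as the remaining queries allow.

Put $w=\lceil m^{0.4}\rceil$ and $\Delta=m^{0.55}$. Since $S=2\sqrt{\epsilon(1-\epsilon)}$, we have
\begin{equation}\label{z}
z=\frac{Sq-m\epsilon}{\sqrt{m\epsilon(1-\epsilon)}}.
\end{equation}
The algorithm gives up if it runs out of queries or if one of its instructions is undefined. If $Sq<m\epsilon-\Delta/2$, then $\Phi(z)$ is negligible and there is nothing to prove, so assume otherwise. Implied constants may depend on the compact interval containing $\epsilon$.

\begin{description}
\item[Step 1: a rough estimate.]
Amplitude estimation with $n$ iterations finds $\epsilon$ to within $2\pi k\sqrt{\epsilon(1-\epsilon)}/n+\pi^2k^2/n^2$ with probability at least $1-1/(2k-2)$, for any integer $k\ge2$ \cite[Theorem 12]{bhmt}. Take $n=\lceil m^{0.48}\rceil$ and $k=\lceil m^{0.04}\rceil$. Except with probability $O(m^{-0.04})$, the estimate $\tilde\epsilon=\sin^2\tilde\theta$ has $|\tilde\theta-\theta|=O(m^{-0.44})$.

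Steps 2 and 3 use Lemma~\ref{tuned} and the state $\ket\chi$ with $\tilde\theta$ in place of $\theta$.

\item[Step 2: climbing and measuring.]
Climb to level $w$ by Lemma~\ref{tuned}, and measure the level. By (\ref{robust}), the outcome is $w$ except with probability $O(m^{-0.08})$.

A \emph{run of length $\tau$} starts from a definite level $J\ge\tau$. It prepares $\ket{f_J}\ket{f_0}\ket\chi$, applies $V^\tau$, and measures the level and the pointer. It costs $\tau+O(w)$ queries. For $\tau=O(m)$, its error in norm is
\[
O(w\,m^{-0.44})+O(m^{1/3}/w)=O(m^{-0.04}),
\]
by (\ref{robust}) and Lemma~\ref{walk}. So, except with probability $O(m^{-0.08})$, the level rises by an amount between $S\tau-1$ and $S\tau+w$, and the pointer reads $C\tau+O(w)$.

Make runs of length $\tau=J$ as long as the current level $J$ is below $m\tilde\epsilon/4$. The level grows geometrically, so there are $O(\ln m)$ runs. The last has length $\Theta(m)$ and ends at a level of at most $m\tilde\epsilon/2+w$. Its pointer gives $\cos2\theta$ to within $O(w/m)$, and hence an estimate $\hat\theta$ with
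\[
|\hat\theta-\theta|=O(m^{-0.6}).
\]
Write $\hat\epsilon$, $\hat S$ and $\hat\beta_j$ for the corresponding values of $\epsilon$, $S$ and $\beta_j$.

\item[Step 3: the approach.]
Let $J^*=m\hat\epsilon-\Delta$. As long as $J<J^*-w$, make a run of length $\min(J,\lfloor(J^*-J)/\hat S\rfloor)$.

Only $O(1)$ of these runs have length $J$. Since $m|\hat S-S|=O(w)$, a run of the other kind ends at $J^*+O(w)$, and at most one more run is then needed. We arrive at a definite level
\[
J_0=m\epsilon-\Delta+O(w).
\]
Each run gains at least $S\tau-1$ levels, so the number of queries used so far is at most $J_0/S+O(m^{0.48})$. The number $n$ of queries left therefore satisfies
\begin{equation}\label{left}
Sn\ge Sq-J_0-O(m^{0.48})\ge\Delta/2-O(m^{0.48}).
\end{equation}
The probability that anything has gone wrong up to this point is $O(m^{-0.04})$.

\item[Step 4: spreading.]
This step is designed for the angle $\hat\theta$, and we first analyze it as if $\theta=\hat\theta$. Let
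\[
n'=\min\big(n,\lceil3\Delta/\hat S\rceil\big),\qquad J_1=J_0+\lfloor\hat S(n'-2\kappa w)\rfloor .
\]
We claim that each level $j\in[J_0,J_1]$ can be reached with $n'$ queries and with probability at least $1-\eta$, where $\eta=O(m^{-0.4})$.

If $j\le J_0+w$, climb to $j$ directly. Otherwise prepare $\ket{f_{J_0}}\ket{f_0}\ket\chi$ and apply $V^\tau$ with $\tau=\lceil(j-J_0-w)/\hat S\rceil$. This $\tau$ is at most $n'-2\kappa w$, which is less than $J_0$. By Lemma~\ref{walk} the level then lies in $[j-w,j]$, except with probability $O(\Delta^{2/3}/w^2)=O(m^{-0.4})$. Copy the level to an ancilla and, under its control, climb the remaining distance. This proves the claim.

Let $P=\sum_{j=J_0}^{J_1}\hat\beta_j$, and mix these circuits with the weights $\hat\beta_j/P$. Lemma~\ref{tuned}(i) gives a state $\sum_j\sqrt{\pi(j)}\ket j$ with $\pi(j)\ge(1-\eta)\hat\beta_j/P$ on $[J_0,J_1]$. Its overlap with $\sum_j\hat\beta_j^{1/2}\ket j$ is at least $\sqrt{(1-\eta)P}$. Deal and measure.
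\end{description}

Now restore the true angle in Step 4. The prepared state moves by $O(\Delta m^{-0.6})=O(m^{-0.05})$, by (\ref{robust}). The vector of coefficients in (\ref{target}) moves by at most $\sqrt m\,|\hat\theta-\theta|=O(m^{-0.1})$. So Step 4 succeeds with probability at least $P-O(m^{-0.05})$.

By (\ref{left}), $J_1\ge\min(Sq,\,m\epsilon+2\Delta)-O(m^{0.48})$. The Berry--Esseen theorem and (\ref{z}) now give $P\ge\Phi(z)-O(m^{-0.02})$. This proves Theorem~\ref{large}(a).

\medskip
To obtain the upper bound in (\ref{Q}), we must also cover $\epsilon$ near 0. First estimate $\epsilon$ with $w$ classical queries.
\begin{itemize}
\item If the estimate is at least $\epsilon_0/3$, then with high probability $\epsilon\in[\epsilon_0/4,\epsilon_0]$, and the theorem applies.
\item Otherwise, with high probability $\epsilon\le\epsilon_0/2$. Attach to each register a qubit that is 1 with probability $\epsilon_0/3$, and regard an item as unmarked whenever this qubit is 1. A query to the new problem costs one query. Its unmarked fraction lies in $[\epsilon_0/3,5\epsilon_0/6]$, and the theorem again applies.
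\end{itemize}
The lower bound in (\ref{Q}) is Theorem~\ref{large}(b) at $\epsilon=\epsilon_0$. The statement about uniform $\epsilon$ follows by dominated convergence, since $z\to+\infty$ for $\epsilon<\epsilon_c$ and $z\to-\infty$ for $\epsilon>\epsilon_c$.

\section{Extensions}

\subsection{Optimality}\label{opt}

Let the items be unmarked independently with probability $\epsilon$. The bounds in this subsection hold for every $N\ge m$.

As in \cite{zhandry,hm,cgksw}, represent the database by $N$ qubits, each in the state
\[
\ket{\hat0}=\cos\theta\ket{\text{marked}}+\sin\theta\ket{\text{unmarked}},
\]
and let $\ket{\hat1}$ be the orthogonal state. In this subsection the \emph{level} is the number of database qubits in $\ket{\hat1}$, and $P_{\ge j}$ projects on levels $j$ and above. Defer all measurements, and let $\psi_\tau$ be the joint state after $\tau$ queries, with $\psi_q$ the final state.

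Only queries change the level. Up to a unitary that does not involve the database, a query is a direct sum of blocks $\mathrm{diag}(1,e^{i\alpha})$, each acting on one database qubit. In the new basis, such a block joins two states on consecutive levels. Its off-diagonal entries have modulus $|1-e^{i\alpha}|\sin\theta\cos\theta\le S$.

Let $\Pi$ project on success, let $F=1-\|\Pi\psi_q\|^2$, and let $\beta_{\ge j}=\sum_{i\ge j}\beta_i$. Take a unit vector in the range of $\Pi$ and fix the returned list. The $m$ listed qubits are all in the state $\ket{\text{marked}}$, so they contribute a binomial number with distribution $\beta$ to the level. Hence the level is at least $j$ with probability at least $\beta_{\ge j}$. Equivalently, $\|\Pi(1-P_{\ge j})\|^2\le1-\beta_{\ge j}$. The triangle inequality gives
\begin{align}
\|P_{\ge j}\psi_q\|&\ge\sqrt{(1-F)\beta_{\ge j}}-\sqrt F,\label{need}\\
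\sqrt{1-F}&\le\sqrt{1-\beta_{\ge j}}+\|P_{\ge j}\psi_q\|.\label{succ}
\end{align}

\paragraph{Small $\epsilon$.}
Put $h=S/2=\sqrt{\epsilon(1-\epsilon)}$, and define
\[
a_\tau=\|P_{\ge1}\psi_\tau\|/h,\qquad b_\tau=\|P_{\ge2}\psi_\tau\|/h^2 .
\]
Just before a query, let $hy$ be the norm of the level-1 component within the blocks that join levels 0 and 1. Let $hx$ be the norm of the component in all the higher blocks. The query preserves the second norm and raises the first by at most $S$. New amplitude enters level 2 from below only through the higher blocks. Therefore
\begin{equation}\label{rec}
x^2+y^2=a_\tau^2,\qquad a_{\tau+1}^2\le x^2+(y+2)^2,\qquad b_{\tau+1}\le b_\tau+2x,
\end{equation}
with $a_0=b_0=0$. In particular $a_q\le2q$, $b_1=0$ and $b_2\le4$.

The polygon of Section~\ref{polygon} is extremal for (\ref{rec}). Section~\ref{dido} proves that for $q\ge2$ and $0<\phi\le\pi/(2q)$,
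\begin{equation}\label{iso}
b_q+\tfrac12\cot(q\phi)\,a_q^2\le b(\phi)+\tfrac12\cot(q\phi)\,a(\phi)^2 .
\end{equation}

Suppose that $F=o(\epsilon)$ along some sequence of algorithms and database sizes with $\epsilon\to0$. Then (\ref{need}) with $j=1$ gives $a_q^2\ge m-o(1)$, so $m\le4q^2$.

Suppose next that $F=o(\epsilon^2)$. Then (\ref{need}) with $j=2$ also gives $b_q^2\ge\binom m2-o(1)$. It is enough to exclude $m=M(q)+1$.
\begin{itemize}
\item For $q=1$, $m=2$ contradicts $b_1=0$.
\item For $q=2$, $m=7$ contradicts $b_2\le4$.
\item For $q\ge3$, Section~\ref{values} provides a $\phi\in(0,\pi/(2q)]$ with $a(\phi)^2\le m$ and $b(\phi)^2<\binom m2$. This contradicts (\ref{iso}).
\end{itemize}
These are the lower bounds of Theorem~\ref{small}.

\paragraph{Fixed $\epsilon$.}
Let $\lambda>0$, and let $\Lambda$ multiply the component at level $j$ by $e^{\lambda j}$. Conjugate one block of a query by $\Lambda$. The determinant still has modulus 1, so the singular values are $e^{\pm\nu}$ for some $\nu\ge0$. The sum of their squares is $2+4\sinh^2\nu$. It is also the sum of the squared moduli of the entries, which is at most $2+4S^2\sinh^2\lambda$. Hence $\nu\le S\sinh\lambda$, and
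\[
\|P_{\ge j}\psi_q\|\le e^{-\lambda j}\|\Lambda\psi_q\|\le\exp(-\lambda j+qS\sinh\lambda).
\]

We may assume $q=O(m)$, since otherwise $1-\Phi(z)$ is negligible. Take $\lambda=m^{-1/3}$ and $j=\lceil Sq+m^{1/3}\ln m\rceil$. The right-hand side is then $O(1/m)$. By (\ref{succ}), (\ref{z}) and the Berry--Esseen theorem,
\[
1-F\le1-\beta_{\ge j}+O(1/m)\le\Phi(z)+O(m^{-1/6}\ln m).
\]
This proves Theorem~\ref{large}(b).

\subsection{Smaller errors}\label{higher}

The following procedure is a direct use of the method of \cite{bcwz}. Suppose that a list of $m+k$ items contains at most $k$ unmarked ones. For $j=k,k-1,\dots,1$, search the current list for an unmarked item on the assumption that there are exactly $j$ of them, and delete the item found. Under that assumption, $O(\sqrt{(m+j)/j})$ queries find one with certainty \cite[Theorem 4]{bhmt}. Whether or not the assumption is true, at most $j-1$ unmarked items remain. We are left with $m$ marked items after $O(\sqrt{k(m+k)})$ queries.

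Applied to a random list, this fails with probability at most $\binom{m+k}{k+1}\epsilon^{k+1}$. For $1\le k\le m$, an error of $O(\epsilon^{k+1})$ thus costs $O(\sqrt{km})$ queries. In particular, at one query per item the exponent of the error grows linearly with $m$.

This order of cost is optimal. A query raises $\|P_{\ge j}\psi\|$ by at most $S\|P_{\ge j-1}\psi\|$, so $\|P_{\ge k}\psi_q\|\le\binom qkS^k$. If $F=o(\epsilon^k)$, then (\ref{need}) forces $\binom mk\le4^k\binom qk^2$, and hence $q\ge\sqrt{km}/(2e)$. Theorem~\ref{small} gives the exact answer for $k=1$ and $k=2$. We have not found it for $k\ge3$.

The same procedure makes the error exponentially small at every rate above the threshold in (\ref{Q}). Fix a small $\delta>0$, and let $k=\lceil4\delta m\rceil$. Produce $m+k$ items in independent blocks of a large constant size, each failing with probability at most $\delta$. By the Chernoff bound, at most $k$ items lie in failed blocks, except with probability $e^{-\Omega(m)}$. Removing the unmarked ones costs $O(\sqrt\delta\,m)$ queries. So any fixed number of queries per item that exceeds $\frac12\sqrt{\epsilon_0/(1-\epsilon_0)}$ gives a total error of $e^{-\Omega(m)}$, for all $\epsilon\le\epsilon_0$.

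\subsection{Quantum Control}

The algorithms use nothing about $U$ except the decomposition of $U\ket s$. They therefore apply to the control problem described in \cite{grover}, in which $U$ is a preparation that misses a target subspace with an unknown probability $\epsilon$. They then produce $m$ corrected copies, with $q$ counting the controlled reflections about the target.

The saving is in these queries only. We use $O(m+q)$ registers and many calls to $U$ and $U^\dagger$, whereas \cite{grover} needs one register and three calls per item. The constant in the cubic error is also larger: it is $O(m^3)$ at $m=M(q)$, against $m$ for repetition with $m$ queries.

\section{Appendix}

\subsection{The walk}\label{fourier}

We prove Lemma~\ref{walk} by the usual Fourier method for walks on a line \cite{abnvw}. Since $\tau\le J$, level 0 is unoccupied before each of the $\tau$ queries. We may therefore let the level range over all integers.

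\begin{description}
\item[One step.]
Let the unit shifts of the level and the pointer act as $e^{-ik}$ and $e^{-i\ell}$, and write $p=(k,\ell)\in[-\pi,\pi]^2$. By (\ref{R}),
\[
V(p)=e^{-i\ell\sigma_x}\begin{pmatrix}Se^{-ik}&C\\C&-Se^{ik}\end{pmatrix}.
\]
The determinant is $-1$ and the trace is $-2i(S\cos\ell\sin k+C\sin\ell)$. So the eigenvalues are $e^{-i\omega}$ and $-e^{i\omega}$, where
\[
\sin\omega=S\cos\ell\sin k+C\sin\ell .
\]

\item[Small momenta.]
For $|p|\le1/2$ we have $|\sin\omega|\le1/2$, and we take $|\omega|\le\pi/6$. Then $\omega=Sk+C\ell+O(|p|^3)$, and the two eigenvalues are at least $\sqrt3$ apart. The matrix $V(0)=S\sigma_z+C\sigma_x$ fixes $\chi$. Hence $V(p)$ has a unit eigenvector for $e^{-i\omega}$ within $O(|p|)$ of $\chi$.

\item[After $\tau$ steps.]
It follows that, for every $p$,
\[
\big\|V(p)^\tau\chi-e^{-i(k\lfloor S\tau\rfloor+\ell\lfloor C\tau\rfloor)}\chi\big\|
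=O\big(\min(1,|p|+\tau|p|^3)\big)=O(\tau^{1/3}|p|).
\]

\item[Averaging over the packet.]
We have $\|f_1-f_0\|^2=2-2\cos(\pi/w)\le\pi^2/w^2$ and $|k|\le\frac\pi2|e^{-ik}-1|$. So the mean of $|p|^2$ in the initial state is $O(1/w^2)$. Parseval's identity gives the lemma.
\end{description}

\subsection{The isoperimetric inequality}\label{dido}

We prove (\ref{iso}). Let $\mu_\tau=\frac12\cot\tau\phi$, which is nonnegative for $1\le\tau\le q$, and let $r_\tau$ be as in (\ref{zeta}). Fix $1\le\tau<q$ and write $c=1/\sin(\tau+1)\phi$. Then
\[
\sqrt{1+4\mu_{\tau+1}^2}=c,\qquad \mu_{\tau+1}+\frac{c}{r_\tau}=\mu_\tau .
\]
Using in turn (\ref{rec}), the Cauchy--Schwarz inequality and $2a_\tau\le a_\tau^2/r_\tau+r_\tau$, we get
\begin{align*}
b_{\tau+1}+\mu_{\tau+1}a_{\tau+1}^2
&\le b_\tau+\mu_{\tau+1}a_\tau^2+4\mu_{\tau+1}+2(x+2\mu_{\tau+1}y)\\
&\le b_\tau+\mu_{\tau+1}a_\tau^2+4\mu_{\tau+1}+2ca_\tau\\
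&\le b_\tau+\mu_\tau a_\tau^2+4\mu_{\tau+1}+cr_\tau .
\end{align*}
Also $b_1+\mu_1a_1^2\le4\mu_1$. Adding these inequalities bounds $b_q+\mu_qa_q^2$ by a number that depends only on $q$ and $\phi$.

On the trajectory (\ref{zeta}) we have $a_\tau=r_\tau$, and $(x,y)$ is a positive multiple of $(1,2\mu_{\tau+1})$. Every inequality above is then an equality. So that number is $b(\phi)+\mu_qa(\phi)^2$, as claimed.

\subsection{The numbers $M(q)$}\label{values}

Let $m_*=a(\pi/2q)^2=4/\sin^2(\pi/2q)$.

\begin{description}
\item[$q=2$.]
Here $b^2=m(4-m/4)$, which is at least $\binom m2$ exactly when $m\le6$.

\item[$q=3$.]
Here $b^2=(a+2)^3(6-a)/4$. At $m=15$ this exceeds $107$, while $\binom{15}2=105$. So $M(3)+1\ge16=m_*$.

\item[$q\ge4$.]
If $m\le m_*$, then $\pi/(2q)\le\phi<\pi/q$ and $\sin2q\phi\le0$. Therefore
\[
\frac{b}{a^2}=\frac{q\sin2\phi-\sin2q\phi}{4\sin^2q\phi}\ge\frac q4\sin\frac\pi q\ge\frac1{\sqrt2}.
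\]
Thus $b^2\ge m^2/2$, and again $M(q)+1\ge m_*$.
\end{description}

For $q\ge3$, the angle belonging to $m=M(q)+1$ therefore lies in $[0,\pi/(2q)]$. It has $b(\phi)^2<\binom m2$ by the definition of $M(q)$. If the angle is 0, increase it slightly. This gives the angle required in Section~\ref{opt}.

At $\phi=\pi/(2q)$ we have $b=2q\cot(\pi/2q)$. For $q=3$ this gives $b^2=108<\binom{16}2$, with $m_*=16$. For $q=4$ it gives $b^2<374<\binom{28}2$, with $27<m_*<28$. By (\ref{iso}), a cubic error is impossible for 16 and 28 items respectively. Since it is possible for $M(q)$ items, $M(3)=15$ and $M(4)=27$.

Finally, put $\xi=q\phi$ and let $q\to\infty$. Uniformly on $0<\xi\le\pi/2$,
\[
\frac aq\to\frac{2\sin\xi}{\xi},\qquad \frac b{q^2}\to\frac{2\xi-\sin2\xi}{\xi^2}.
\]
The condition defining $M(q)$ becomes $2\xi-\sin2\xi\ge2\sqrt2\sin^2\xi$. The ratio $(2\xi-\sin2\xi)/\sin^2\xi$ is increasing, because its derivative is $4(\sin\xi-\xi\cos\xi)/\sin^3\xi$. It equals $2\sqrt2$ at $\xi=1.487\ldots$, and so
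\[
\frac{M(q)}{q^2}\to\frac{4\sin^2\xi}{\xi^2}=1.795\ldots
\]

\subsection{Large databases}\label{largeN}

Average the probability of success of an algorithm over all permutations of the database. The result is a polynomial of degree at most $d=2q+m$ in the number of unmarked items \cite{bbcmw}, with values in $[0,1]$ at $0,1,\dots,N$. For $N\ge2d^2$, Markov's inequality for polynomials bounds its derivative on $[0,N]$ by $2d^2/N$.

When items are unmarked independently, their number has standard deviation at most $\sqrt N/2$. So the probabilities of success in the two models of Section 2 differ by $O(d^2/\sqrt N)$.

\end{document}
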